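\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rD}{\mathrm{D}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cyc}{cyc}

\title[Kronecker bounds via one character]{Durfee squares and Kronecker coefficients\\ via one character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the Pak--Panova upper bound on the Kronecker
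coefficients $g(\la,\mu,\nu)$ for partitions of Durfee square size at most~$k$,
with the original constants. The proof takes the cube of one explicit character
of~$S_n$. It lowers the exponent of~$n$ from $4k^3+13k^2+31k$ to $4k^3-1$, and it
also shows that the leading term $4k^3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
What do you do with a cat that refuses to be weighed? You put it in a box and
weigh the box. If an upper bound is all you want, you need not even subtract.

Irreducible characters of $S_n$ are hard to multiply, and the \defn{Kronecker
coefficients} which describe their products are hard to estimate. Some reducible
characters, however, multiply very easily. We use one whose constituents are
exactly the irreducible characters with a small Durfee square, and whose powers
are characters of the same kind.

\subsection{Polynomial upper bounds}\label{ss:intro-upper}
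Let $\chi^\la$ be the irreducible character of $S_n$ indexed by $\la\vdash n$, and
let $g(\la,\mu,\nu)$ be the multiplicity of $\chi^\la$ in $\chi^\mu\chi^\nu$. We
write $\ell(\la)$ for the number of rows of~$\la$, and
$d(\la):=\max\{i:\la_i\ge i\}$ for its \defn{Durfee square size}.

Regev \cite{Reg1} proved that Kronecker coefficients are polynomially bounded when
the partitions lie in a fixed hook or, equivalently, have bounded Durfee square
size. He iterated a recursion of Dvir and did not state an exponent. Pak and
Panova later obtained an explicit bound.

\begin{thm}[{\cite[Thm~1.4]{PP2}}]\label{t:PP}
Let $n\ge5$ and $k\ge1$. If $\la,\mu,\nu\vdash n$ have Durfee square size at
most~$k$, then
\begin{equation}\label{eq:PP}
g(\la,\mu,\nu)\,\le\,\frac{1}{k^{8k^2}\,2^{8k^3}}\; n^{4k^3+13k^2+31k}.
\end{equation}
The same is true for $n\le4$ whenever the right-hand side is at least~$1$.
\end{thm}

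The proviso for $n\le4$ is absent from \cite{PP2}, but it is necessary. Indeed,
$g\big((n),(n),(n)\big)=1$, while for $n=k=1$, say, the right-hand side is
$2^{-8}$. So Theorem~\ref{t:PP} covers every pair $(n,k)$ for which the original
statement is true.

The proof in \cite{PP2} starts from the contingency array bound of \cite{PP1} for
partitions with few rows. It passes from few rows to a small Durfee square one
partition at a time, using three rounds of Littlewood's identity and three lemmas
on Kostka numbers and Littlewood--Richardson coefficients. We use none of these.
We deduce Theorem~\ref{t:PP} from the following inequality, which needs only the
Frobenius characteristic map and the Pieri rules. Let
\[
\rD(n,N)\,:=\,[t^n]\left(\frac{1+t}{1-t}\right)^{N}.
\]

\begin{thm}\label{t:main}
Let $n\ge 1$ and $\la,\mu,\nu\vdash n$. If $d(\la)\le a$, $d(\mu)\le b$ and
$d(\nu)\le c$ for some integers $a,b,c$, then
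\[
g(\la,\mu,\nu)\,\le\,\rD(n,4abc).
\]
In particular, $g(\la,\mu,\nu)=O\big(n^{4abc-1}\big)$ for fixed $a,b,c$.
\end{thm}

\subsection{Lower bounds}
Following \cite{PP2}, let $\rA(n,k)$ be the largest $g(\la,\mu,\nu)$ over
partitions of~$n$ with at most $k$ rows. Let $\rB(n,k)$ be the largest over
partitions of~$n$ with Durfee square size at most~$k$. The computation behind
Theorem~\ref{t:main} also gives bounds from below.

\begin{thm}\label{t:lower}
For every $k\ge1$ there exists $C_k>0$ such that, for all $n\ge1$,
\[
\rA(n,k)\,\ge\,C_k\,n^{k^3-3k^2+2}
\qquad\text{and}\qquad
\rB(n,k)\,\ge\,C_k\,n^{4k^3-6k^2+2}.
\]
\end{thm}

The first inequality implies \cite[Thm~1.5]{PP2}, where the exponent is
$k^3-3k^2-3k+3$. The second shows that the term $4k^3$ in \eqref{eq:PP} is optimal,
as Pak and Panova predicted, see~\S\ref{ss:fin-conj}.

\subsection{Structure of the paper}
Section~\ref{s:basic} lists the textbook facts that we use. Our only lemma is in
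Section~\ref{s:char}, and the three theorems are derived from it in
Section~\ref{s:Kron}. Section~\ref{s:fin} discusses the sources of the argument and
what is left open.

\section{Definitions and basic results}\label{s:basic}

\subsection{Partitions}
Note that $d(\la)\le k$ if and only if $\la_{k+1}\le k$. A skew shape is a
\defn{horizontal strip} if it has at most one box in each column, and a
\defn{vertical strip} if it has at most one box in each row. Strips may be empty.

\subsection{Characters}
A \defn{character} of $S_n$ is a nonnegative integer combination of the $\chi^\la$.
We write $\one=\chi^{(n)}$ for the trivial character. All $\chi^\la$ are real, so
$g(\la,\mu,\nu)=\langle\chi^\la\chi^\mu\chi^\nu,\one\rangle$. The number of cycles
of $\si\in S_n$, fixed points included, is denoted by $\cyc(\si)$.

\subsection{Symmetric functions}
The facts below can be found in \cite[Ch.~I, \S\S2, 5, 7]{Mac}. The complete,
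elementary and power sum symmetric functions are related by
\begin{equation}\label{eq:HE}
\begin{aligned}
H(t)\,&:=\,\sum_{r\ge0}h_r\,t^r\,=\,\exp\sum_{r\ge1}\frac{p_r\,t^r}{r}\,,\\
E(t)\,&:=\,\sum_{r\ge0}e_r\,t^r\,=\,\exp\sum_{r\ge1}(-1)^{r-1}\,\frac{p_r\,t^r}{r}\,.
\end{aligned}
\end{equation}
By the \defn{Pieri rules}, $s_\mu h_r$ is the sum of the Schur functions $s_\la$
for which $\la/\mu$ is a horizontal strip of size~$r$. The same holds for
$s_\mu e_r$ with vertical strips.

The \defn{Frobenius characteristic} of a class function $\vp$ on $S_n$ is
\[
\ch\vp\,:=\,\frac1{n!}\sum_{\si\in S_n}\vp(\si)\prod_{C}p_{|C|}\,,
\]
where $C$ runs over the cycles of~$\si$. This map is linear and injective, and
$\ch\chi^\la=s_\la$. Finally, we need the \defn{exponential formula}
\cite[\S5.1]{EC2}:
\begin{equation}\label{eq:exp}
[t^n]\,\exp\sum_{r\ge1}\frac{x_r\,t^r}{r}\,=\,\frac1{n!}\sum_{\si\in S_n}\prod_{C}x_{|C|}\,.
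\end{equation}

\section{The odd cycle character}\label{s:char}

Fix $n\ge1$. For an integer $k\ge1$, define a class function on $S_n$ by
\[
\vp_k(\si)\,:=\,
\begin{cases}
(2k)^{\cyc(\si)}&\text{if all cycles of $\si$ have odd length,}\\
0&\text{otherwise.}
\end{cases}
\]
Since $2a\cdot2b=2\cdot2ab$, we have
\begin{equation}\label{eq:mult}
\vp_a\,\vp_b\,=\,\vp_{2ab}\,.
\end{equation}
Write $\vp_k=\sum_{\la\vdash n}m_k(\la)\,\chi^\la$. This expansion is known from
the work of Berele and Regev, see~\S\ref{ss:fin-credit}. Here is a direct proof of
what we need.

\begin{lemma}\label{l:char}
The numbers $m_k(\la)$ are nonnegative integers, and $m_k(\la)\ge1$ if and only if
$d(\la)\le k$. Moreover, $\langle\vp_k,\one\rangle=\rD(n,k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp} and \eqref{eq:HE},
\[
\sum_{\la\vdash n}m_k(\la)\,s_\la\,=\,\ch\vp_k
\,=\,[t^n]\,\exp\sum_{r\text{ odd}}\frac{2k\,p_r\,t^r}{r}
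\,=\,[t^n]\,H(t)^k\,E(t)^k.
\]
By the Pieri rules, $m_k(\la)$ is therefore the number of ways to build $\la$ from
the empty diagram by adding $k$ horizontal strips and then $k$ vertical strips.

If $\la_{k+1}\le k$, there is at least one way: add rows $1,\dots,k$ of $\la$ in
turn, and then what remains of columns $1,\dots,k$ in turn. If $\la_{k+1}>k$, there
is none, because the horizontal strips stay within the first $k$ rows, and each
vertical strip adds at most one box to row $k+1$.

Finally, let $\la=(n)$. Then each horizontal strip has any number of boxes, and
each vertical strip has zero or one. Hence
$\langle\vp_k,\one\rangle=m_k\big((n)\big)=[t^n]\,(1-t)^{-k}(1+t)^k$.
\end{proof}

\section{Bounds on Kronecker coefficients}\label{s:Kron}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{eq:mult} we have $\vp_a\vp_b\vp_c=\vp_{4abc}$. Taking the multiplicity of
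$\one$ on both sides, and using Lemma~\ref{l:char}, we get
\begin{equation}\label{eq:key}
\sum_{\alpha,\beta,\gamma\,\vdash\,n}
m_a(\alpha)\,m_b(\beta)\,m_c(\gamma)\,g(\alpha,\beta,\gamma)\,=\,\rD(n,4abc).
\end{equation}
All terms are nonnegative, and the term indexed by $(\la,\mu,\nu)$ is at least
$g(\la,\mu,\nu)$. This proves the inequality. For the last claim, write
$\frac{1+t}{1-t}=1+\frac{2t}{1-t}$ to obtain
\begin{equation}\label{eq:D}
\rD(n,N)\,=\,\sum_{j=1}^N2^j\binom Nj\binom{n-1}{j-1}\,=\,\Theta\big(n^{N-1}\big)
\end{equation}
for fixed $N\ge1$ and all $n\ge1$.
\end{proof}

What remains is arithmetic, needed only to match the constants in~\eqref{eq:PP}.

\begin{proof}[Proof of Theorem~\ref{t:PP}]
For $n\le4$, the character tables show that every Kronecker coefficient is $0$
or~$1$. So let $n\ge5$. The series $\frac{1+t}{1-t}$ has nonnegative coefficients,
and thus Theorem~\ref{t:main} gives
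\[
g(\la,\mu,\nu)\,\le\,\rD(n,4k^3)\,\le\,t^{-n}\left(\frac{1+t}{1-t}\right)^{4k^3}
\qquad\text{for all }\ 0<t<1.
\]
Put $r:=2n-9\ge1$ and $t:=r/(r+18)$, so that $\frac{1+t}{1-t}=\frac{2n}9$. Since
$n\le r+4$, we have $t^{-n}\le(1+18/r)^{r+4}\le e^{18}\,19^4\le5^{26}$. Therefore
\[
g(\la,\mu,\nu)\,\le\,5^{26}\left(\frac{2n}{9}\right)^{4k^3}
\le\,n^{31k}\left(\frac89\right)^{4k^3}\frac{n^{4k^3}}{2^{8k^3}}\,.
\]
By the binomial theorem, $(9/8)^k\ge k/8+k(k-1)/128\ge k^2/2^7$. Raising this to
the power $4k^2$, and using $2^{28}<5^{13}\le n^{13}$, we get
$(8/9)^{4k^3}\le n^{13k^2}/k^{8k^2}$. This proves~\eqref{eq:PP}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}\label{ss:Kron-lower}
Let $\vp=\sum_\la m(\la)\chi^\la$ be a nonzero character, and let $M$ be the largest
Kronecker coefficient over triples of its constituents. Since
$m(\la)\le m(\la)^2$, we have
\begin{equation}\label{eq:avg}
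\langle\vp^3,\one\rangle\,\le\,M\Big(\sum_\la m(\la)\Big)^3
\,\le\,M\Big(\sum_\la m(\la)^2\Big)^3\,=\,M\,\langle\vp^2,\one\rangle^3.
\end{equation}
For $\vp=\vp_k$, Lemma~\ref{l:char} gives $M=\rB(n,k)$. By \eqref{eq:mult}
and~\eqref{eq:D},
\[
\rB(n,k)\,\ge\,\frac{\rD(n,4k^3)}{\rD(n,2k^2)^3}\,=\,\Theta\big(n^{4k^3-6k^2+2}\big).
\]

Next, let $\psi_k(\si):=k^{\cyc(\si)}$. Then $\psi_a\psi_b=\psi_{ab}$ and
$\ch\psi_k=[t^n]\,H(t)^k$. The proof of Lemma~\ref{l:char}, with the vertical
strips omitted, shows that $\psi_k$ is a character, that its constituents are the
$\chi^\la$ with $\ell(\la)\le k$, and that
$\langle\psi_k,\one\rangle=\binom{n+k-1}{n}$. Now \eqref{eq:avg} gives
\[
\rA(n,k)\,\ge\,\binom{n+k^3-1}{n}\binom{n+k^2-1}{n}^{-3}
\,=\,\Theta\big(n^{k^3-3k^2+2}\big).
\]
In both estimates the implied constants are positive and depend only on~$k$. \qed

\section{Final remarks and open problems}\label{s:fin}

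\subsection{}\label{ss:fin-credit}
The character $\vp_k$ is not new. It is afforded by the signed permutation action
of $S_n$ on the $n$-th tensor power of a superspace of dimension $(k|k)$. Berele
and Regev \cite{BR} decomposed this representation, and Regev \cite{Reg2} wrote
down its character values. Lemma~\ref{l:char} is a special case of their results.
Identity \eqref{eq:mult} reflects the fact that the tensor product of superspaces
of dimensions $(a|a)$ and $(b|b)$ has dimension $(2ab|2ab)$. The corresponding
restriction on \emph{which} characters occur in a Kronecker product is
\cite[Thm~3.26]{BR}. The point of this note is that the same identity bounds
\emph{how often} they occur. For hook shapes, Rosas \cite{Ros} used Schur
functions in a difference of alphabets to obtain exact formulas.

\subsection{}
Several ingredients have counterparts in the earlier proofs. Both \cite{Reg1} and
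\cite{PP2} cut a diagram into a few rows and a few columns. Kronecker coefficients
are bounded by counting nonnegative integer arrays in \cite{PP1}, and binary
arrays in \cite[Lemma~4.1]{PP2}. Theorem~\ref{t:main} does both at once:
$\rD(n,4abc)$ counts $2a\times2b\times2c$ nonnegative integer arrays with sum~$n$,
in which four specified blocks of size $a\times b\times c$, out of eight, are
binary. The other four blocks account for the $4$ in the exponent. Averaging
arguments like the one in \S\ref{ss:Kron-lower} appear in \cite[\S4.2]{Reg1} and
\cite[\S4.2]{PP2}.

\subsection{}
Regev's theorem in \cite{Reg1} restricts only two of the three partitions. This
version follows as well. If $d(\la),d(\mu)\le k$, then
\[
\sum_{\nu\vdash n}g(\la,\mu,\nu)^2\,=\,\big\langle(\chi^\la\chi^\mu)^2,\one\big\rangle
\,\le\,\langle\vp_k^4,\one\rangle\,=\,\rD(n,8k^4).
\]

\subsection{}\label{ss:fin-conj}
Conjecture~6.1 in \cite{PP2} asks for a universal constant $c$ such that
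$\rB(n,k)\ge n^{4k^3-ck^2}$ for all $n$ and~$k$. Some restriction on $n$ is needed,
since $\rB(2,k)=1$ for every~$k$. Theorem~\ref{t:lower} proves the conjectured
inequality with $c=6$, for every $k$ and all $n\ge n_0(k)$.

\subsection{}
Our bounds place the growth exponent of $\rB(n,k)$ between $4k^3-6k^2+2$ and
$4k^3-1$. We have not tried to close this gap. The upper bound replaces the weights
in \eqref{eq:key} by~$1$, so keeping track of them is the natural next step.

\subsection{}
The paper \cite{PP2} also treats a separate problem, the growth of
$g(\la,\la,\la)$ for self-conjugate~$\la$, which we do not consider here. For
staircases and squares, see the recent preprint~\cite{Slo}.

\end{document}
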